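\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Sym}{\operatorname{Sym}}
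\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\tors}{\mathrm{tors}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=4pt}

\title[Cotriangular Hopf algebras of subexponential growth]
{The fourth power of the antipode of a cotriangular Hopf algebra of
subexponential growth is locally unipotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\cC$ be a symmetric tensor category with a fiber functor, not required
to respect the symmetry, for which the dimensions of simple subquotients of
tensor powers grow subexponentially. For $\cC=\Rep(G)$ in characteristic
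zero, Etingof and Gelaki showed that a tensor automorphism whose traces equal
the dimensions is locally unipotent. We prove this for every $\cC$ in
characteristic zero, and for $\Rep(G)$ in every characteristic. We then show
that in characteristic zero the Drinfeld element of any cotriangular Hopf
algebra of subexponential growth has eigenvalues $\pm1$, so that the fourth
power of the antipode is locally unipotent. As a consequence, the finitely
generated cotriangular Hopf algebras of finite Gelfand--Kirillov dimension
are exactly those that come from even twists of algebraic supergroups. The
statement about the Drinfeld element cannot be read off from its traces. We
prove it by reducing modulo a large prime, where the Frobenius functor
separates the even and odd parts of an object.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main results}
Throughout, $k$ is an algebraically closed field, and tensor categories and
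tensor functors are understood as in \cite{EGNO}. A \emph{fiber functor} on
$\cC$ is a tensor functor $F:\cC\to\Vect$ to finite-dimensional vector
spaces. We never require it to be symmetric. Put $d(X):=\dim F(X)$, and let
$b_r(X)$ be the largest value of $d$ on a composition factor of
$X^{\otimes r}$. We say that $F$ has \emph{subexponential growth} if
\[
  \limsup_{r\to\infty}b_r(X)^{1/r}\leq1\qquad\text{for all }X\ne0.
\]
For the representation category of an affine group or supergroup scheme,
this just means that $F$ preserves dimensions (Lemma~\ref{lem:dim}).

Etingof and Gelaki \cite[Theorem~1.1]{EG3} proved the following theorem
when (i) and (ii) both hold. We show that either one is enough.

\begin{theorem}\label{thm:trace}
Let $\cC$ be a symmetric tensor category over $k$, and let $F$ be a fiber
functor of subexponential growth. Assume that
\begin{enumerate}
\item $\chr k=0$, or
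\item $\cC=\Rep(G)$ for an affine group scheme $G$.
\end{enumerate}
If a tensor automorphism $T$ of $F$ satisfies
\begin{equation}\label{eq:trace}
  \tr(T_X)=d(X)\ \text{ in }k\qquad\text{for all }X\in\cC,
\end{equation}
then every $T_X$ is unipotent.
\end{theorem}

Now let $(A,R)$ be a cotriangular Hopf algebra with antipode $S$ and Drinfeld
element $u(a)=\sum R(a_2,S(a_1))$. For a finite-dimensional comodule $W$,
denote by $u_W$ the action of $u$, by $\dim_cW$ the categorical dimension,
and by $C(W)\subset A$ the coefficient coalgebra. The $u_W$ form a tensor
automorphism of the forgetful functor, and
\begin{equation}\label{eq:drinfeld}
  \tr(u_W)=\dim_cW,\qquad S^2=u*\id_A*u^{-1}
\end{equation}
(see \cite[equations (6) and (8)]{EG1}; both identities are formal and hold
in any characteristic). We say that $A$ has \emph{subexponential growth} if
the forgetful functor on its finite-dimensional comodules does. This holds
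whenever $A$ has finite Gelfand--Kirillov dimension, because a simple
subquotient of $W^{\otimes r}$ embeds in $C(W)^r$.

The application in \cite{EG3} concerns twisted function algebras $\OO(G)^J$,
for which $\dim_cW=\dim W$. Our main result needs no assumption on
categorical dimensions.

\begin{theorem}\label{thm:main}
Let $\chr k=0$, and let $(A,R)$ be a cotriangular Hopf algebra of
subexponential growth. For every nonzero finite-dimensional comodule $W$,
the characteristic polynomial of $u_W$ is
\[
  (x-1)^m(x+1)^n,\qquad\text{where }\ m+n=\dim W,\quad m-n=\dim_cW.
\]
In particular, $S^4$ is locally unipotent. More precisely,
$(S^4-1)^{2\max(m,n)-1}$ vanishes on $C(W)$.
\end{theorem}

The case $n=0$ contains \cite[Corollary~1.2]{EG3}. For finite-dimensional
$A$, the classification in \cite{EG2} gives $u^2=1$. The eigenvalues of $S^2$
are the subject of \cite[Question~7.4]{EG1}, and Bichon showed that in
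general they can have infinite order (see Remark~\ref{rem:growth}). By
Theorem~\ref{thm:main}, they are $\pm1$ as soon as the growth is
subexponential. The value $-1$ occurs for Sweedler's four-dimensional Hopf
algebra, so $S^4$ cannot be replaced by $S^2$.

Theorem~\ref{thm:main} leads to a structure theorem. Let $G$ be an affine
algebraic supergroup, and let $z\in G(k)$, $z^2=1$, act on $G$ by parity.
Let $\Rep(G,z)$ be the category of representations on which $z$ is the parity
operator, and let $\omega$ be its forgetful functor to the category $\sVec$
of finite-dimensional supervector spaces. An \emph{even Hopf $2$-cocycle} $J$
on $\OO(G)$ amounts to a natural family of even automorphisms of
$\omega(X)\otimes\omega(Y)$ that changes the tensor structure of $\omega$
into another tensor structure. Forgetting the grading, we get a fiber functor
$\omega^J$.

\begin{corollary}\label{cor:structure}
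Let $\chr k=0$, and let $(A,R)$ be a cotriangular Hopf algebra that is
finitely generated as an algebra. The following are equivalent.
\begin{enumerate}
\item $A$ has subexponential growth.
\item $A$ has finite Gelfand--Kirillov dimension.
\item For some $G,z,J$ as above, there is a symmetric tensor equivalence from
the finite-dimensional $A$-comodules to $\Rep(G,z)$ that takes the forgetful
functor to $\omega^J$.
\end{enumerate}
\end{corollary}

The existence of $(G,z)$ is Deligne's theorem \cite{De}. The new point is
that $J$ can be chosen even. This extends the description of
finite-dimensional triangular Hopf algebras as modified twisted supergroup
algebras \cite{AEG,EG2}.

Part (ii) of Theorem~\ref{thm:trace} shows that the unipotency conjecture
\cite[Conjecture~6.1]{EG1}, proved in characteristic zero in \cite{EG3},
holds in all characteristics.

\begin{corollary}\label{cor:charp}
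Let $G$ be an affine group scheme over an algebraically closed field of any
characteristic, and let $J$ be a Hopf $2$-cocycle on $\OO(G)$. For every
nonzero finite-dimensional $\OO(G)^J$-comodule $W$, the operator $u_W$ is
unipotent and $(S^2-1)^{2\dim W-1}$ vanishes on $C(W)$.
\end{corollary}

Neither theorem survives without the growth hypothesis
(Remark~\ref{rem:growth}). One might hope that Theorem~\ref{thm:trace} holds
for all fiber functors of subexponential growth, with no symmetry on $\cC$.
In positive characteristic this is false, even for finite braided categories
(Remark~\ref{rem:braided}). In characteristic zero we have not been able to
decide it.

\subsection{Strategy of proof}
Following \cite{EG3}, we record the spectrum of $T$ in the group ring of the
group generated by its eigenvalues. For Theorem~\ref{thm:trace}(i), we use
their argument with Fourier inversion and Frobenius congruences. It needs a
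uniform bound on power sums, which they derive from the finiteness of the
exterior algebra. That finiteness fails for supergroups, and we obtain the
bound by applying a tensor power trick to Adams operations. For part (ii),
their identities would only control multiplicities modulo the
characteristic. We specialize the eigenvalues to a finite field, lift them
to roots of unity, and use Kronecker's theorem.

Theorem~\ref{thm:main} requires a different idea. For $G=GL(1|1)$ and any
$\gamma\in k^\times$, the element $\operatorname{diag}(\gamma,-\gamma)$ has
trace $\dim_cX$ on every $X\in\Rep(G,z)$. Thus the trace formula in
\eqref{eq:drinfeld} does not determine the spectrum of $u$: even and odd
eigenvalues can cancel. In characteristic $p$ there are more objects
available. The Frobenius twist of a representation of a supergroup is the
direct sum of a purely even and a purely odd representation, and
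Theorem~\ref{thm:trace}(ii) controls $u$ on each of them.

We therefore reduce $A$ modulo a large prime $p$. The difficulty is to show
that the comodules of the reduction still form the representation category
of a supergroup. We choose the reduction so that the braiding is defined over
$\Z_p$. This leaves only three possible sizes for the Jordan blocks of the
cyclic permutation on a $p$-th tensor power. The tensor power trick then
shows that the Frobenius functor is exact, and the theorem of Coulembier,
Etingof and Ostrik \cite{CEO} applies.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the growth estimates, the two lemmas behind
Theorem~\ref{thm:trace}, and the analysis of the Frobenius functor. In
Section~\ref{sec:proofs} we deduce the results stated above and discuss
their hypotheses.

\section{Arithmetic and categorical preliminaries}\label{sec:prelim}

In this section $\cC$ is a symmetric tensor category with a fiber functor
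$F$. We write $\langle V\rangle$ for the tensor subcategory generated by an
object $V$.

\subsection{Growth and the tensor power trick}

The first lemma is the tensor power trick. Krajczok \cite{Kr} used the same
growth condition in a similar way to study spectra for compact quantum
groups.

\begin{lemma}\label{lem:trick}
Suppose that $F$ has subexponential growth. Let $f$ be a nonnegative function
on isomorphism classes of objects, and let $c\geq1$. Assume that
$f(X)\leq f(X')+f(X'')$ for every exact sequence $0\to X'\to X\to X''\to0$,
and that $f(X)^r\leq f(X^{\otimes r})$ and $f(X)\leq d(X)^c$ for all $X$ and
$r\geq1$. Then $f\leq d$.
\end{lemma}

\begin{proof}
Let $X\neq0$. Summing over the composition factors $Y$ of $X^{\otimes r}$, we
get
\[
  f(X)^r\leq\sum_Y d(Y)^c\leq b_r(X)^{c-1}d(X)^r.
\]
Take $r$-th roots and let $r\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $\omega:\cC\to\sVec$ be a symmetric tensor functor, with values in
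$\Vect$ if $\chr k=2$. Let $\omega_0$ be the fiber functor obtained by
forgetting the grading.
\begin{enumerate}
\item If $e=\dim\omega_0(X)$, then the image $B_r$ of $\End(\omega_0)$ in
$\End(\omega_0(X^{\otimes r}))$ has dimension at most $(r+1)^{e^2}$.
\item $F$ has subexponential growth if and only if $d(X)=\dim\omega_0(X)$ for
all $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By naturality, $B_r$ commutes with the action of $S_r$ on
$\omega(X)^{\otimes r}$. For a homogeneous basis of $\omega(X)$, conjugation
by $S_r$ permutes the matrix units up to sign. The orbits correspond to
multisets of size $r$ in a set of size $e^2$. This gives (i).

By reconstruction \cite[\S1.10]{EGNO}, $\omega_0$ takes a simple subquotient
of $X^{\otimes r}$ to a simple $B_r$-module. So $\omega_0$ has subexponential
growth, and so does any fiber functor with the same dimensions. Conversely,
\[
  \len(X^{\otimes r})\leq d(X)^r\leq b_r(X)\len(X^{\otimes r}).
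\]
Hence every fiber functor of subexponential growth, $\omega_0$ included,
assigns to $X$ the dimension $\lim_r\len(X^{\otimes r})^{1/r}$.
\end{proof}

For a prime $\ell$, let $\sigma$ denote the cyclic permutation of
$X^{\otimes\ell}$ defined by the symmetry of $\cC$. We shall apply
Lemma~\ref{lem:trick} to two functions built from $\sigma$, using the
following standard facts.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{it:mult} The shuffle isomorphism
$(X\otimes Y)^{\otimes\ell}\cong X^{\otimes\ell}\otimes Y^{\otimes\ell}$
takes $\sigma$ to $\sigma\otimes\sigma$.
\item\label{it:filt} An exact sequence $0\to X'\to X\to X''\to0$ gives a
$\sigma$-stable filtration of $X^{\otimes\ell}$ with bottom piece
$(X')^{\otimes\ell}$ and top piece $(X'')^{\otimes\ell}$. The other graded
pieces are induced from the trivial subgroup of $\Z/\ell$, because $\Z/\ell$
permutes its nonempty proper subsets freely.
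\end{enumerate}

\subsection{Spectral characters and Adams operations}

Let $T$ be a tensor automorphism of $F$, and let $V\neq0$. List the
eigenvalues of $T_V$ with multiplicity as $\gamma_1,\ldots,\gamma_{d(V)}$,
and let $\Gamma\subset k^\times$ be the group that they generate. For
$X\in\langle V\rangle$, all eigenvalues of $T_X$ belong to $\Gamma$. Their
formal sum is the \emph{spectral character} of \cite{EG3}. It defines a ring
homomorphism
\[
  \phi:K_0(\langle V\rangle)\longrightarrow\Z[\Gamma],
  \qquad \phi[V]=\sum_i[\gamma_i].
\]
We use the ring homomorphisms on $\Z[\Gamma]$ given by
$\varepsilon[\gamma]=1$, $\ev[\gamma]=\gamma\in k$, and
$\psi_a[\gamma]=[\gamma^a]$. Thus $\varepsilon\phi[X]=d(X)$ and
$\ev\phi[X]=\tr(T_X)$. Characters $\chi:\Gamma\to\C^\times$ are extended
linearly to $\Z[\Gamma]$.

\begin{lemma}\label{lem:adams}
Let $\chr k=0$, and suppose that $F$ has subexponential growth. Put
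$D:=(2d(V))!\,|\Gamma_{\tors}|$. Then $\psi_a\phi[V]$ lies in the image of
$\phi$ for every $a\geq1$ coprime to $D$.
\end{lemma}

\begin{proof}
Put $K:=K_0(\langle V\rangle)$. Fix a prime $\ell$ and primitive $\ell$-th
roots of unity $\xi\in k$ and $\zeta\in\C$. Let $X_j$ be the
$\xi^j$-eigenobject of $\sigma$ on $X^{\otimes\ell}$. Since $\sigma$ is
conjugate in $S_\ell$ to its nontrivial powers, the $X_j$ with
$j\not\equiv0$ are isomorphic. So we may define the Adams operation
\[
  \Psi^\ell[X]:=\sum_{j\in\Z/\ell}\zeta^j[X_j]=[X_0]-[X_1]\in K.
\]
An induced object contributes zero to the sum. Hence $\Psi^\ell$ is a ring
endomorphism of $K$, by \ref{it:mult} and \ref{it:filt}. Since
$[X]^\ell-\Psi^\ell[X]=\ell[X_1]$ and $K$ is commutative,
$\Psi^\ell x\equiv x^\ell\pmod{\ell K}$ for all $x\in K$.

Call a ring homomorphism $\beta:K\to\C$ \emph{bounded} if
$|\beta[X]|\leq d(X)$ for all objects $X$. In that case
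$f(X):=|\beta\Psi^\ell[X]|$ satisfies the hypotheses of
Lemma~\ref{lem:trick} with $c=\ell$. Therefore $\beta\Psi^\ell$ is again
bounded. Call $x\in K$ \emph{small} if $|\beta(x)|\leq d(V)$ for all bounded
$\beta$. Then $[V]$ is small, and every $\Psi^\ell$ preserves small elements.

We finish as in \cite[Lemma~2.1]{EG3}. For a unitary character $\chi$ of
$\Gamma$, the homomorphism $\chi\phi$ is bounded. So if $x$ is small, Fourier
inversion shows that all coefficients of $\phi(x)$ have absolute value at
most $d(V)$. Let $\ell\nmid D$. Then $\gamma\mapsto\gamma^\ell$ is injective
on $\Gamma$, so the coefficients of $\phi(\Psi^\ell x)-\psi_\ell\phi(x)$ have
absolute value at most $2d(V)<\ell$. They are divisible by $\ell$, since both
terms are congruent to $\phi(x)^\ell$. Thus
$\psi_\ell\phi(x)=\phi(\Psi^\ell x)$ for all small $x$. Starting from $[V]$,
apply this to the prime factors of $a$ in turn.
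\end{proof}

\subsection{A spectral lemma for group schemes}

Here $k$ has arbitrary characteristic. The first step of the next proof, the
use of the Koszul complex, is taken from \cite{EG3}.

\begin{lemma}\label{lem:even}
Let $\cC=\Rep(G)$ for an affine group scheme $G$, and suppose that $F$
preserves dimensions. Let $n=\dim V$. If $\tr(T_{\wedge^jV})=\binom nj$ in
$k$ for $0\leq j\leq n$, then $T_V$ is unipotent.
\end{lemma}

\begin{proof}
Put $E(t):=\sum_j\phi[\wedge^jV]t^j$. The Koszul complex is exact in every
characteristic, so
\[
  E(-t)^{-1}=\sum_{r\geq0}\phi[\Sym^rV]\,t^r.
\]
Let $\chi:\Gamma\to\C^\times$ have finite order $N$. Since $d(\wedge^nV)=1$,
we can write
\[
  \chi(E(t))=\prod_{i=1}^n(1+\alpha_it)
\]
with nonzero algebraic integers $\alpha_i$. The inequality
$|\chi\phi[\Sym^rV]|\leq\binom{n+r-1}{r}$ shows that $\chi(E(-t))^{-1}$ has
no pole in the open unit disk. Hence $|\alpha_i|\leq1$. The Galois conjugates
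of $\chi(E(t))$ are obtained by replacing $\chi$ with its powers, so all
conjugates of $\alpha_i$ obey the same bound. By Kronecker's theorem,
$\alpha_i$ is a root of unity.

We claim that every prime dividing the order of $\alpha_i$ divides $N$. We
use induction on the number of prime divisors of $N$. For $N=1$ we have
$\chi(E(t))=(1+t)^n$. Otherwise choose a prime $\ell\mid N$ and a prime
$\mathfrak l$ over $\ell$ in the ring $\overline\Z$ of algebraic integers.
Let $\chi'$ be the prime-to-$\ell$ part of $\chi$, with associated roots of
unity $\alpha'_j$. Then $\chi(E(t))\equiv\chi'(E(t))\pmod{\mathfrak l}$, so
each $\alpha_i$ is congruent to some $\alpha_j'$. A root of unity congruent
to $1$ modulo $\mathfrak l$ has $\ell$-power order. Applying this to
$\alpha_i/\alpha'_j$ proves the claim.

Suppose that $\gamma_1\neq1$. The subring of $k$ generated by $\Gamma$ and
$(\gamma_1-1)^{-1}$ is finitely generated. It therefore has a homomorphism
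$\theta$ to a finite field, say of characteristic $p$, and
$\theta(\gamma_1)\ne1$. Embed this field in $\overline\Z/\mathfrak p$, where
$\mathfrak p$ lies over $p$. Lift $\theta|_\Gamma$ to a character
$\chi:\Gamma\to\overline\Z^\times$ of finite order prime to $p$. By
hypothesis $\ev(E(t))=(1+t)^n$, so
\[
  \chi(E(t))\equiv(1+t)^n\pmod{\mathfrak p}.
\]
Thus $\alpha_i\equiv1\pmod{\mathfrak p}$. By the claim, $\alpha_i$ has order
prime to $p$, so $\alpha_i=1$. Comparing linear coefficients gives
$\sum_i\chi(\gamma_i)=n$. This forces $\chi(\gamma_1)=1$, which contradicts
$\theta(\gamma_1)\neq1$.
\end{proof}

\subsection{The Frobenius functor}

Let $\chr k=p>2$, and put $\delta:=\sigma-1$ on $X^{\otimes p}$, so that
$\delta^p=0$. The Verlinde category $\Ver_p$ has simple objects
$L_1=\mathbf 1,L_2,\ldots,L_{p-1}$, and the sums of copies of $L_1$ and
$L_{p-1}$ form the subcategory $\sVec$. The \emph{Frobenius functor}
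\cite{Os,Co,EO} is the additive functor
\[
  \Fr(X)=\bigoplus_{i=1}^{p-1}\Fr_i(X)\boxtimes L_i\in\cC\boxtimes\Ver_p,
  \qquad
  \Fr_i(X)=\frac{\ker\delta\cap\im\delta^{i-1}}{\ker\delta\cap\im\delta^{i}}.
\]
It commutes with symmetric tensor functors. We need two results about it.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{it:ceo} \cite[Theorem~1.1]{CEO} If $\Fr$ is exact, and
$\len(X^{\otimes r})$ grows at most exponentially in $r$ for every $X$, then
there is a symmetric tensor functor $\cC\to\Ver_p$.
\item\label{it:ver} \cite[Example~3.8]{Os} In $\Ver_p$ one has
$\Fr(L_j)=\mathbf 1\boxtimes L_j$ for odd $j$, and
$\Fr(L_j)=L_{p-1}\boxtimes L_{p-j}$ for even $j$.
\end{enumerate}

The next proof establishes exactness by counting dimensions, an idea used for
finite categories in \cite{EO}.

\begin{proposition}\label{prop:super}
Suppose that $F$ has subexponential growth, and that $\cC=\langle V\rangle$
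with $V\cong V^*$ and $0<2d(V)<p$. If every Jordan block of $\sigma$ on
$F(V^{\otimes p})$ has size $1$, $p-1$ or $p$, then there is a symmetric
tensor functor $\cC\to\sVec$.
\end{proposition}

\begin{proof}
Consider the $k[\Z/p]$-module $P(X):=F(X^{\otimes p})$ and its Tate
cohomology groups
\[
  H^0(X):=\ker\delta/\im\delta^{p-1},\qquad
  H^{-1}(X):=\ker\delta^{p-1}/\im\delta.
\]
Both have dimension $h(X)$, the number of Jordan blocks of size less than
$p$. The inclusion $\ker\delta\subset\ker\delta^{p-1}$ induces a natural map
$\nu_X:H^0(X)\to H^{-1}(X)$, whose rank is the number of blocks of size $1$.

\emph{Step 1: $h\leq d$.}
Free modules have zero Tate cohomology. So by \ref{it:filt}, an exact
sequence $0\to X'\to X\to X''\to0$ gives sequences
\begin{equation}\label{eq:tate}
  H^i(X')\longrightarrow H^i(X)\longrightarrow H^i(X'')\qquad(i=0,-1)
\end{equation}
that are exact in the middle. Thus $h(X)\leq h(X')+h(X'')$. The tensor
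product of two blocks of size less than $p$ has dimension prime to $p$, so it
is not free. Hence $h(X\otimes Y)\geq h(X)h(Y)$ by \ref{it:mult}. Finally,
$h(X)\leq d(X)^p$. Lemma~\ref{lem:trick} gives $h\leq d$.

Call $X$ \emph{good} if $P(X)$ is the direct sum of a trivial module of
dimension $d(X)$ and a free module. Equivalently, $h(X)=d(X)$ and $\nu_X$ is
bijective.

\emph{Step 2: $V$ is good.}
Let $a$ and $b$ be the numbers of blocks of sizes $1$ and $p-1$ in $P(V)$.
Then $a+b\leq d(V)$ by Step~1, and
\[
  a-b\equiv\dim P(V)=d(V)^p\equiv d(V)\pmod p.
\]
Since $-2d(V)\leq a-b-d(V)\leq0$ and $2d(V)<p$, we get $a-b=d(V)$. Hence
$a=d(V)$ and $b=0$.

\emph{Step 3: every object is good.}
The unit is good, and good objects are closed under tensor products and
direct sums by \ref{it:mult} and \ref{it:filt}. Suppose that $X$ is good and
that $0\to X'\to X\to X''\to0$ is exact. Then
\[
  d(X)=h(X)\leq h(X')+h(X'')\leq d(X')+d(X'')=d(X).
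\]
So $h(X')=d(X')$ and $h(X'')=d(X'')$, and both sequences \eqref{eq:tate} are
short exact. As $\nu_X$ is bijective, $\nu_{X'}$ is injective and $\nu_{X''}$
is surjective. Both are then bijective, so $X'$ and $X''$ are good. Since
$V\cong V^*$, every object of $\cC$ is a subquotient of a direct sum of
tensor powers of $V$, and is therefore good.

\emph{Step 4: conclusion.}
By Step~3, $\Fr_i=0$ for $i\geq2$, and $F\circ\Fr_1=H^0$ is exact. Since $F$
is exact and faithful, $\Fr$ is exact. Also
$\len(X^{\otimes r})\leq d(X)^r$. By \ref{it:ceo}, there is a symmetric
tensor functor $\omega:\cC\to\Ver_p$. If $L_j$ is a summand of some
$\omega(X)$, then $\Fr_i(L_j)=0$ for all $i\geq2$, because $\Fr_i$ is
additive and commutes with $\omega$. By \ref{it:ver}, $j=1$ or $j=p-1$. Thus
$\omega$ takes values in $\sVec$.
\end{proof}

We now use the Frobenius twist to separate even and odd eigenvalues.

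\begin{proposition}\label{prop:parity}
Let $\omega:\cC\to\sVec$ be a symmetric tensor functor, and suppose that $F$
has subexponential growth. Let $T$ be a tensor automorphism of $F$ such that
$\tr(T_X)=d(X)$ in $k$ whenever $\omega(X)$ is purely even. Then $T_V^2$ is
unipotent for every $V$ with $d(V)<p$.
\end{proposition}

\begin{proof}
The objects $X$ with $\omega(X)$ purely even form a tensor subcategory with a
symmetric fiber functor. It is therefore $\Rep(G)$ for an affine group scheme
$G$ \cite[Theorem~2.11]{DM}. By Lemmas~\ref{lem:dim} and~\ref{lem:even}, $T$
is unipotent on all these objects.

Let $I:=\im\delta^{p-1}\subset V^{\otimes p}$ and $W:=\ker\delta/I$. Choose a
homogeneous basis $v_i$ of $\omega(V)$. The permutation $\sigma$ is even, so
it fixes the vectors $v_i^{\otimes p}$. The other basis tensors span a free
$k[\Z/p]$-module. Consequently the classes of the $v_i^{\otimes p}$ form a
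basis of $\omega(W)$. Moreover, $\delta^{j-1}$ induces an isomorphism
$\ker\delta^j/\ker\delta^{j-1}\cong I$ for $2\leq j\leq p$, as one checks
after applying $\omega$. Hence $[V]^p=[W]+p[I]$ in $K_0(\langle V\rangle)$,
and
\begin{equation}\label{eq:frob}
  \psi_p\phi[V]\equiv\phi[V]^p\equiv\phi[W]\pmod{p\Z[\Gamma]}.
\end{equation}

Let $\tau\in S_p$ be multiplication by a primitive root on $\Z/p$. It
normalizes $\langle\sigma\rangle$, so it induces an automorphism of $W$ in
$\cC$. Being a $(p-1)$-cycle, $\tau$ is an odd permutation. It therefore acts
on $v_i^{\otimes p}$ by $1$ if $v_i$ is even, and by $-1$ if $v_i$ is odd.
The eigenobjects of $\tau$ give a decomposition $W=W_+\oplus W_-$ in $\cC$,
with $\omega(W_+)$ purely even and $\omega(W_-)$ purely odd. By the first
paragraph, $T$ is unipotent on $W_+$ and on $W_-\otimes W_-$. So all
eigenvalues of $T_W$ are $\pm1$.

Let $\gamma$ be an eigenvalue of $T_V$. Its multiplicity is less than $p$,
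and the $p$-th power map is injective on $k^\times$. By \eqref{eq:frob},
$\gamma^p$ is an eigenvalue of $T_W$. Hence $\gamma^p=\pm1$, and
$\gamma=\pm1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
In case (ii), $F$ preserves dimensions by Lemma~\ref{lem:dim}, and
Lemma~\ref{lem:even} applies to every $V$.

In case (i), fix $V\ne0$ and take $D$ as in Lemma~\ref{lem:adams}. Condition
\eqref{eq:trace} says that $\ev$ and $\varepsilon$ agree on the image of
$\phi$. This image contains $\psi_{1+Dr}\phi[V]$ for all $r\geq0$, so
\[
  \sum_i\gamma_i\,(\gamma_i^D)^r=d(V)\qquad(r\geq0).
\]
Geometric progressions with distinct ratios are linearly independent. Hence
the $\gamma_i$ with $\gamma_i^D=1$ add up to $d(V)$. In characteristic zero,
a sum of at most $d(V)$ roots of unity equals $d(V)$ only if it has $d(V)$
terms, all equal to $1$. Thus $T_V$ is unipotent.
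\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $V:=W\oplus W^*$ and $d:=\dim V$. The comodule category is symmetric, so
$V\cong V^*$. We show that $Z:=(u_V^2-1)^d$ is zero. Suppose that it is not.

\emph{Step 1: choice of a prime.}
Fix a basis of $V$, and let $t=(t_{ij})$ be the matrix of the coaction.
Self-duality gives $Q\in GL_d(k)$ with $S(t)^{\mathsf T}=QtQ^{-1}$. Let
$\Sigma\subset k^\times$ be the finite set of nonzero elements among the
entries of $Q$, $Q^{-1}$, $Z$ and the numbers $R(t_{ij},t_{i'j'})$. Cassels's
embedding theorem \cite{Ca} states that a finitely generated field of
characteristic zero embeds in $\Q_p$ for infinitely many primes $p$, in such
a way that a given finite set of nonzero elements is sent to units. Choose
such an embedding $\Q(\Sigma)\to\Q_p$ for the set $\Sigma$, with $p>2d$.
Extend the resulting valuation from $\Q(\Sigma)$ to $k$, and let
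$\fo\subset k$ be the valuation ring. Its residue field $\kappa$ is
algebraically closed of characteristic $p$, and $\Sigma\subset\fo^\times$.

\emph{Step 2: reduction of $A$.}
Let $A_\fo\subset A$ be the $\fo$-subalgebra generated by the $t_{ij}$. It is
torsion-free, hence flat over $\fo$, so its tensor powers embed in those of
$A$. It is stable under the coproduct and under $S$. The counit is
$\fo$-valued on $A_\fo$, and so is $R$, by multiplicativity. Therefore
$\overline A:=A_\fo\otimes_\fo\kappa$ is a cotriangular Hopf algebra over
$\kappa$. It has a self-dual comodule $\overline V$ of dimension $d$. Its
Drinfeld element $\overline u$ acts on $\overline V$ by the reduction of
$u_V$. Let $\overline\cC:=\langle\overline V\rangle$, and let $\overline F$
be the forgetful functor on $\overline\cC$.

We check that $\overline F$ has subexponential growth. Intersect a
composition series of $V^{\otimes r}$ with the standard $\fo$-lattice.
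Finitely generated torsion-free $\fo$-modules are free, so the lattice has a
basis adapted to this series. In this basis, the matrix of the coaction is
block triangular with entries in $A_\fo$. Reducing it shows that
$b_r(\overline V)\leq b_r(V)$. Any $X\in\overline\cC$ is a subquotient of a
direct sum of objects $\overline V^{\otimes j}$ with $j\leq s$, for some $s$.
Then $b_r(X)\leq\max_{j\leq rs}b_j(V)$, which grows subexponentially.

\emph{Step 3: the cyclic permutation.}
The matrix of $\sigma$ on $V^{\otimes p}$ has entries in
$\Z[\Sigma]\subset\Z_p$, and $\sigma^p=1$. It thus defines a
$\Z_p[\Z/p]$-lattice. Every such lattice is a direct sum of copies of $\Z_p$,
$\Z_p[\zeta_p]$ and $\Z_p[\Z/p]$, where $\zeta_p$ is a primitive $p$-th root
of unity \cite[\S34B]{CR}. Modulo $p$, these become Jordan blocks of sizes
$1$, $p-1$ and $p$. Proposition~\ref{prop:super} now provides a symmetric
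tensor functor $\omega$ from $\overline\cC$ to supervector spaces over
$\kappa$.

\emph{Step 4: conclusion.}
The functor $\omega$ preserves categorical dimensions. If $\omega(X)$ is
purely even, then \eqref{eq:drinfeld} and Lemma~\ref{lem:dim} give
\[
  \tr(\overline u_X)=\dim_cX=\dim\omega(X)=\dim\overline F(X)
  \quad\text{in }\kappa.
\]
By Proposition~\ref{prop:parity}, $\overline u^{\,2}$ is unipotent on
$\overline V$. So $Z$ reduces to zero. This is a contradiction, since the
nonzero entries of $Z$ are units in $\fo$.

Thus the eigenvalues of $U:=u_W$ are $1$ and $-1$, with some multiplicities
$m$ and $n$. We have $m+n=\dim W$ and $m-n=\tr U=\dim_cW$. Put
$e:=\max(m,n)$, so that $(U^2-1)^e=0$. The bound for $S^4$ follows by the
calculation in \cite[proof of Corollary~1.2]{EG3}. By \eqref{eq:drinfeld},
the coefficient map $W^*\otimes W\twoheadrightarrow C(W)$ intertwines
$U^*\otimes U^{-1}$ with $S^2$. A tensor product of two operators killed by
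$(x-1)^e$ is killed by $(x-1)^{2e-1}$. Applying this to
$(U^2)^*\otimes U^{-2}$ gives $(S^4-1)^{2e-1}=0$ on $C(W)$. Finally, $A$ is
the union of the coalgebras $C(W)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Let $\cC$ be the category of finite-dimensional $A$-comodules and $F$ the
forgetful functor. We saw in the introduction that (ii) implies (i).

Assume (iii). Choose a comodule $X$ such that $C(X)$ contains $1$ and
generates $A$. The space $C(X)^r=C(X^{\otimes r})$ is dual to the image of
$\End(F)$ in $\End(F(X^{\otimes r}))$. This image does not depend on the
tensor structure of $F$. By Lemma~\ref{lem:dim}(i), its dimension grows at
most polynomially in $r$. This gives (ii).

Assume (i). The category $\cC$ is finitely generated, and
$\len(X^{\otimes r})\leq d(X)^r$. By Deligne's theorem \cite{De},
$\cC\simeq\Rep(G,z)$ for some $G$ and $z$. The semisimple parts of the
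operators $u_X$ form a tensor automorphism of $F$, which is an involution by
Theorem~\ref{thm:main}. Its eigenspaces $F_+(X)$ and $F_-(X)$ lift $F$ to a
tensor functor $\widetilde F:\cC\to\sVec$, in general not symmetric. Write
$\omega_+$ and $\omega_-$ for the even and odd parts of $\omega$. By
Lemma~\ref{lem:dim} and \eqref{eq:drinfeld},
\[
  \dim F_\pm(X)=\tfrac12\bigl(d(X)\pm\dim_cX\bigr)=\dim\omega_\pm(X).
\]

An exact linear functor $\Phi:\cC\to\Vect$ is determined up to isomorphism by
its dimensions on simple objects (compare \cite[\S4.3]{EG1}). Indeed,
$\Phi(X)^*\cong\Hom(X,M)$ for an injective comodule $M$. This comodule is the
injective hull of its socle, in which a simple $Y$ occurs $\dim\Phi(Y)$
times. Hence $F_\pm\cong\omega_\pm$, and $\widetilde F\cong\omega$ as linear
functors to $\sVec$. We normalize this isomorphism on the unit object and use
it to transport the tensor structure of $\widetilde F$ to $\omega$. The
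result differs from the original tensor structure of $\omega$ by an even Hopf
$2$-cocycle $J$, and $F\cong\omega^J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:charp}]
Twisting identifies the finite-dimensional $\OO(G)^J$-comodules with
$\Rep(G)$ as a symmetric tensor category, and it preserves vector space
dimensions. By \eqref{eq:drinfeld}, $u$ satisfies \eqref{eq:trace}. So $u_W$
is unipotent, by Lemma~\ref{lem:dim} and Theorem~\ref{thm:trace}(ii). The
bound for $S^2$ follows as at the end of the proof of
Theorem~\ref{thm:main}, applied to $u_W^*\otimes u_W^{-1}$ with $e=\dim W$.
\end{proof}

\subsection{The role of the hypotheses}

\begin{remark}\label{rem:growth}
Both theorems need the growth condition. Let $\chr k=0$, and let
$Q\in GL_N(k)$ satisfy $\tr(Q^{-1}Q^{\mathsf T})=-2$. By
\cite[Theorem~1.1]{Bi}, the comodule category of the universal Hopf algebra
preserving the bilinear form $Q$ is tensor equivalent to $\Rep(SL_2)$. This
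Hopf algebra is therefore cotriangular. We get a fiber functor on
$\Rep(SL_2)$ that sends the standard representation $V$ to $k^N$, and every
isometry of $Q$ defines a tensor automorphism of it.

Take for $Q$ the orthogonal sum of a symmetric plane and two symplectic
planes, and put
\[
  T_V=\operatorname{diag}(1,1,a,a^{-1},b,b^{-1}),\qquad
  a+a^{-1}=1,\quad b+b^{-1}=3.
\]
Then $\tr(T_V)=6=d(V)$. Since $V$ generates the Grothendieck ring,
\eqref{eq:trace} holds for all objects, but $T_V$ is not unipotent.

Next take $Q=(1)\oplus\left(\begin{smallmatrix}0&1\\ q&0\end{smallmatrix}\right)$
with $q+q^{-1}=-3$. On $C(V)$, the map $S^2$ is conjugation by
$Q^{-1}Q^{\mathsf T}=\operatorname{diag}(1,q^{-1},q)$. So it has the
eigenvalue $q$, which is not a root of unity. The observation that such
examples exist is due to Bichon; see \cite[\S1.1]{EG3}.
\end{remark}

\begin{remark}\label{rem:braided}
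In characteristic $p>0$, Theorem~\ref{thm:trace} does not extend to
nonsymmetric categories. Fix $N>1$ prime to $p$. Let $H$ be the algebra
generated by $x$, $y$ and a central element $g$, with relations
\[
  g^N=1,\qquad x^p=y^p=0,\qquad xy-yx=1-g.
\]
It is a finite-dimensional Hopf algebra in which $g$ is grouplike, $y$ is
primitive, and $\Delta x=x\otimes1+g\otimes x$. Since $1-g$ is a commutator,
the tensor automorphism $g$ of the forgetful functor on $H$-modules satisfies
\eqref{eq:trace}. However, for any $N$-th root of unity $\gamma$, the algebra
$H$ acts on $k[x]/(x^p)$ with $g=\gamma$ and $y=(\gamma-1)\,d/dx$. So $g$ is
not unipotent. The same element works in the Drinfeld double of $H$, which
contains $H$ and whose module category is finite and braided.
\end{remark}

\begin{remark}\label{rem:open}
For supergroup schemes in odd characteristic $p$ we obtain only a partial
result. Proposition~\ref{prop:parity} shows that, for a dimension-preserving
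fiber functor, $u_V^2$ is unipotent whenever $d(V)<p$. It also gives the
conclusion of Theorem~\ref{thm:trace} for such $V$: the eigenvalues of $T_V$
are $\pm1$, and \eqref{eq:trace} makes the multiplicity of $-1$ divisible by
$p$. For $d(V)\geq p$, the congruence \eqref{eq:frob} does not see an
eigenvalue whose multiplicity is divisible by $p$, and we do not know whether
these two statements remain true.
\end{remark}

\end{document}
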